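\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newlist{enuma}{enumerate}{1}
\setlist[enuma]{label=(\alph*),ref=(\alph*)}
\newlist{conds}{enumerate}{1}
\setlist[conds]{label=(\roman*),ref=(\roman*)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
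\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vphi}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\Dhat}{\widehat{D}}
\newcommand{\Wtil}{\widetilde{W}}
\newcommand{\Rtil}{\widetilde{R}}
\newcommand{\Mtil}{\widetilde{M}}
\newcommand{\Etil}{\widetilde{E}}
\newcommand{\Gamtil}{\widetilde{\Gamma}}
\newcommand{\ab}{_{\mathrm{ab}}}
\newcommand{\fc}{_{\mathrm{fc}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\ctr}{ctr}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf W$^*$-superrigidity for locally compact groups}
\end{center}
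\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give examples of locally compact groups $G$, neither discrete nor compact, that are determined among all locally compact groups by their von Neumann algebra $L(G)$. Every $2$-divisible second countable locally compact abelian group, such as $\R^n$, $\T^n$ or $\Q_p$, is the center of such a group. When $G$ is nondiscrete and $L(G)$ is a factor, this form of rigidity always fails. It can be restored by retaining the Plancherel weight: we construct group factors of type II$_\infty$ and of every type III$_\lambda$, $0 \leq \lambda \leq 1$, that together with this weight determine the group.
\end{abstract}

\section{Introduction}

A countable group is called \emph{W$^*$-superrigid} if no other countable group has the same group von Neumann algebra. The first examples were found in \cite{IPV10} by means of Popa's deformation\slash rigidity theory. They were followed by left-right wreath products \cite{BV12} and by property~(T) groups \cite{CIOS21}, among others. The phenomenon has since been shown to persist for cocycle twists \cite{DV24a}, for groups with infinite center \cite{DV24b,CFQOT25} and for discrete quantum groups \cite{DV25}.

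All these theorems concern discrete objects, whereas $L(G)$ is defined for every locally compact group $G$. For nondiscrete groups, it is known that $L(G)$ can be a factor of type II$_\infty$ or III$_\lambda$ (see \cite{Bla77,Sut78}, and \cite{GN25,Miy25} for recent work on the modular theory). In \cite{BDV17}, deformation\slash rigidity theory was extended to locally compact groups, leading to strong solidity of $L(G)$ and to a strong rigidity theorem for crossed products, in which both acting groups belong to a prescribed class. To our knowledge, it has remained open whether a group that is neither discrete nor compact can be recovered from $L(G)$. We set compact groups aside, because for them $L(G)$ is just the list of degrees of the irreducible representations.

We answer this question positively. We call a locally compact group $G$ \emph{W$^*$-superrigid} if every locally compact group $H$ with $L(H) \cong L(G)$ is isomorphic to $G$ as a topological group. No assumption is made on $H$ or on the $*$-isomorphism.

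\begin{letterthm}\label{thm.A}
Let $A$ be a second countable locally compact abelian group with $2A = A$. There exists a W$^*$-superrigid second countable locally compact group $G$ whose center is open and isomorphic to $A$, and such that $G/A$ is an infinite icc group.
\end{letterthm}

The theorem applies to all connected $A$, as well as to $\Q_p$ and to the adeles. With $A = \R^n$, we obtain W$^*$-superrigid Lie groups of any dimension without nontrivial compact normal subgroups. With $A = \Q_p$, we obtain totally disconnected examples.

The algebras $L(G)$ in Theorem \ref{thm.A} have center $L(A)$, and a nontrivial center is unavoidable: we show in Proposition \ref{prop.no-go} that a nondiscrete group for which $L(G)$ is a factor is \emph{never} W$^*$-superrigid. For group factors, the question thus has to be posed differently. An isomorphism between factors of discrete groups automatically preserves the canonical traces. The locally compact counterpart of this trace is the Plancherel weight $\vphi_G$, which is canonical up to a scalar. We write $(L(G),\vphi_G) \cong (L(H),\vphi_H)$ if there is a $*$-isomorphism $\al : L(G) \to L(H)$ such that $\vphi_H \circ \al$ is a multiple of $\vphi_G$. For factors, this just says that $\al$ intertwines the modular automorphism groups.

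\begin{letterthm}\label{thm.B}
For each of the types II$_\infty$ and III$_\lambda$, $0 \leq \lambda \leq 1$, there exists a second countable locally compact group $G$ such that
\begin{enuma}
\item $L(G)$ is a nonamenable factor of the given type~;
\item for every locally compact group $H$, we have $(L(G),\vphi_G) \cong (L(H),\vphi_H)$ iff $G \cong H$.
\end{enuma}
In type III$_1$, the group $G$ can be chosen totally disconnected. In type II$_\infty$, it can be chosen to be a Lie group.
\end{letterthm}

Both results are deduced from the more precise Theorem \ref{thm.concrete}.

The idea behind the proofs is due to Donvil and Vaes \cite{DV24b}, who use it for countable groups. If $G_0$ is a central extension of a countable icc group $W$ by $A$, with $2$-cocycle $\Om$, then
\begin{equation}\label{eq.intro}
L(G_0) = \int^\oplus_{\Ahat} L_{\mu \circ \Om}(W) \, d\mu \; .
\end{equation}
One applies the cocycle W$^*$-superrigidity theorem of \cite{DV24a} to each fiber, and then tries to reassemble $A$ and $\Om$ from the classes $\mu \circ \Om$. All the deformation\slash rigidity theory that we need is contained in two results of these papers, quoted in Theorem \ref{thm.DV}. We add three ingredients.

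First, the unknown group $H$ now carries an unknown topology. In Section \ref{sec.structure}, we study the subgroup of elements with a relatively compact conjugacy class, and prove that $L(H) \cong L(G_0)$ forces the center $D$ of $H$ to be open and to generate the center of $L(H)$.

Second, comparing the two central decompositions only gives a measurable isomorphism $\Dhat \to \Ahat$. In \cite{DV24b}, such a map is analyzed using that $\Ahat$ is compact and connected, and neither property holds here. We use a precise knowledge of $\Aut W$ instead. For this purpose, we construct in Section \ref{sec.groups} subgroups of a torsion free hyperbolic group that have a prescribed outer automorphism group $S$ and whose second homology surjects onto a free $\Z[S]$-module.

Third, in Theorem \ref{thm.B} there is no center to decompose over. Our groups $G$ are extensions of a countable group $S < \Aut A$ by $G_0$, where every nontrivial element of $S$ rescales the Haar measure of $A$. Then \eqref{eq.intro} is the centralizer of $\vphi_G$, while ergodicity of $S$ on $\Ahat$ makes $L(G)$ a factor. The fibers in \eqref{eq.intro} only determine $\mu$ up to the ergodic action of $S$. We use the Plancherel weight a second time to remove this ambiguity. This is done in Section \ref{sec.generic}, where we prove an abstract superrigidity theorem under a list of conditions on $W$, $S$ and $\Om$. These conditions are verified in Section \ref{sec.concrete}. Section \ref{sec.lack} contains the no-go result, and the types are computed in Section \ref{sec.main}.

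Locally compact groups are assumed to be Hausdorff, and isomorphisms between them are topological. We abbreviate ``locally compact second countable'' to lcsc. The groups $A$ and $D$ are written additively, their duals multiplicatively.

\section{Preliminaries}

\subsection{Open subgroups and the Plancherel weight}\label{sec.plancherel}

We refer to \cite[Section VII.3]{Tak03} for the Plancherel weight. Let $G$ be a locally compact group with left regular representation $(u_g)_{g \in G}$ and modular function $\delta_G$. The map $g \mapsto u_g$ is a homeomorphism onto its range for the strong topology, and $L(G)$ is in standard form on $L^2(G)$. The modular group of $\vphi_G$ is given by $\sigma_t(u_g) = \delta_G(g)^{it} u_g$.

Let $N < G$ be an open subgroup. We view $L(N) \subset L(G)$. The restriction of $\vphi_G$ to $L(N)$ is a Plancherel weight of $N$. When $N$ is abelian, this restriction is thus a Haar integral on $L(N) = L^\infty(\widehat{N})$. Compression to $L^2(N)$ defines a faithful normal conditional expectation $E : L(G) \to L(N)$ with $E(u_g) = 0$ for $g \notin N$. If $E(u_k^* y) = 0$ for all $k \in G$, then $E(y^*y) = 0$, so that $y=0$. Taking $y = x - u_g E(u_g^* x)$, we get that
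\begin{equation}\label{eq.support}
x \in u_g L(N) \quad\text{iff}\quad E(u_k^* x) = 0 \;\;\text{for all $k \notin gN$.}
\end{equation}
The groups in the next lemma belong to the almost unimodular groups of \cite{GN25}.

\begin{lemma}\label{lem.eigen}
Assume that $\delta_G(G)$ is countable. Then $G_0 = \Ker \delta_G$ is open. For $r > 0$, the space of $x \in L(G)$ satisfying $\sigma_t(x) = r^{it} x$ for all $t \in \R$ equals $u_g L(G_0)$ if $r = \delta_G(g)$, and is zero if $r \notin \delta_G(G)$.
\end{lemma}
\begin{proof}
The closed subgroup $G_0$ has countable index, and is thus open by Baire's theorem. The expectation $E$ onto $L(G_0)$ satisfies $E \circ \sigma_t = E$. If $\sigma_t(x) = r^{it}x$ for all $t$, we get $E(u_k^* x) = (r/\delta_G(k))^{it} E(u_k^* x)$. So $E(u_k^*x) = 0$ unless $\delta_G(k) = r$, and we conclude by \eqref{eq.support} and the sentence preceding it.
\end{proof}

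\subsection{Extensions and second cohomology}\label{sec.cohomology}

Let $A$ be an lcsc abelian group. For $s \in \Aut A$, we denote by $\md(s) > 0$ the factor by which $s$ multiplies the Haar measure of Borel sets. The automorphism $\mu \mapsto \mu \circ s$ of $\Ahat$ has the same module.

Let $W$ be a countable group acting on $A$ by continuous automorphisms. The extensions $0 \to A \to G \to W \to e$ inducing this action are classified by the ordinary cohomology group $H^2(W,A)$. We always give $G$ the lcsc group topology for which $A$ is an open subgroup. Equivalent extensions are then isomorphic as topological groups.

Now assume that the action is trivial. For $\Om \in H^2(W,A)$ and $\theta \in \Aut W$, we write $\Om \circ \theta$ for the pullback. If an automorphism of the central extension given by $\Om$ induces $s$ on $A$ and $\theta$ on $W$, then
\begin{equation}\label{eq.equivariance}
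\Om \circ \theta = s \circ \Om \quad\text{in $H^2(W,A)$.}
\end{equation}
Writing $H_n(W)$ for integral homology, we have the natural universal coefficient sequence
\begin{equation}\label{eq.uct}
0 \to \Ext^1(W\ab,A) \to H^2(W,A) \to \Hom(H_2(W),A) \to 0 \; .
\end{equation}
In particular, $H^2(W,\T)$ is the compact dual of $H_2(W)$, and $\mu \mapsto \mu \circ \Om$ is a continuous homomorphism from $\Ahat$ to $H^2(W,\T)$. Since $\Ahat$ separates the points of $A$, this homomorphism determines $\Om$ whenever $\Ext^1(W\ab,A) = 0$.

\subsection{Direct integral decompositions}

For a $2$-cocycle $c : W \times W \to \T$, the twisted group von Neumann algebra $L_c(W)$ is generated by unitaries $u^c_g$ with $u^c_g u^c_h = c(g,h) u^c_{gh}$. It has a faithful normal tracial state $\tau$ with $\tau(u^c_g) = 0$ for $g \neq e$, and these properties characterize it. It is a factor when $W$ is icc.

Let $G_0 = A \times W$ be the central extension defined by a $2$-cocycle $\Om$. After Fourier transformation in the variable $A$, we have $L^2(G_0) = L^2(\Ahat,\ell^2(W))$, and $u_{(a,g)}$ is the decomposable operator $\mu \mapsto \mu(a) u_g^{\mu \circ \Om}$. Therefore,
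\begin{equation}\label{eq.integral}
L(G_0) = \int^\oplus_{\Ahat} L_{\mu \circ \Om}(W) \, d\mu \; ,
\end{equation}
with diagonal algebra $L(A) = L^\infty(\Ahat)$. So $L(G_0)$ has separable predual and admits a faithful normal tracial state. When $W$ is icc, its center equals $L(A)$.

\subsection{Left-right wreath products}

As in \cite{DV24a,DV24b}, a countable group $\Gamma$ is in \emph{class $\cC$} if it is nonamenable, weakly amenable and biexact, and all centralizers of nontrivial elements are amenable. Hyperbolic groups are weakly amenable \cite{Oza08} and biexact \cite[Chapter 15]{BO08}, and both properties pass to subgroups. In a torsion free hyperbolic group, centralizers of nontrivial elements are cyclic. So all its nonamenable subgroups are in class $\cC$.

We say that a group $\cG$ of unitaries normalizing a von Neumann subalgebra $B$ of a tracial von Neumann algebra \emph{acts compactly} on $B$ if $\Ad \cG$ has compact closure in $\Aut(B,\tau)$. Equivalently, all $\cG$-orbits in $L^2(B)$ are relatively compact. It suffices to check this on a total set of vectors. We write $B \prec Q$ for Popa's intertwining relation \cite[Section 2]{Pop03}. We only use that it fails when there are unitaries $b_n \in B$ with $\|E_Q(x b_n y)\|_2 \to 0$ for all $x,y$ in the ambient algebra.

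\begin{theorem}[Donvil--Vaes]\label{thm.DV}
Let $\Gamma$ be in class $\cC$ and let $W = (\Z/2\Z)^{(\Gamma)} \rtimes (\Gamma \times \Gamma)$ be its left-right wreath product, which is an icc group.
\begin{enuma}
\item {\rm (\cite[Theorem 6.15]{DV24a}, see also \cite[Section 4]{DV24b}.)} Suppose that $p L_c(W) p \cong L_d(\Lambda)$, where $\Lambda$ is a countable group, $c$ and $d$ are scalar $2$-cocycles and $p$ is a nonzero projection. Then $p=1$, and $d \circ \theta = c$ in $H^2(W,\T)$ for some isomorphism $\theta : W \to \Lambda$.
\item {\rm (\cite[Lemma 6.2]{DV24b}.)} There are subgroups $W_i < W$, none of them co-amenable, with the following property. Let $Q$ be a tracial von Neumann algebra, let $B \subset Q \ovt L(W)$ be amenable, and let $\cG$ be a group of normalizing unitaries that acts compactly on $B$. If $(B \cup \cG)''$ is strongly nonamenable relative to every $Q \ovt L(W_i)$, then $B \prec Q \ot 1$.
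\end{enuma}
\end{theorem}

Here, $P \subset M$ is strongly nonamenable relative to $M_0 \subset M$ if for no nonzero projection $q \in P' \cap M$, there is a $Pq$-central state on $q \langle M,e_{M_0} \rangle q$ restricting to the normalized trace on $qMq$.

\section{The structure of finite locally compact group von Neumann algebras}\label{sec.structure}

We consider two conditions on a countable icc group $W$.

\begin{conds}
\item\label{c1} The group $W$ satisfies the conclusion of Theorem \ref{thm.DV}(a).
\item\label{c2} Let $c$ be a scalar $2$-cocycle on $W$ and $B \subset L_c(W)$ an amenable von Neumann subalgebra. If $L_c(W)$ is generated by a group of unitaries that normalizes $B$ and acts compactly on it, then $B$ is finite dimensional.
\end{conds}

The following result takes over the role played by \cite[Proposition 3.1]{DV24b} in the discrete case.

\begin{proposition}\label{prop.structure}
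Let $W$ be a countable icc group satisfying \ref{c1} and \ref{c2}, and let $G_0$ be a central extension of $W$ by an lcsc abelian group $A$. If $H$ is a locally compact group with $L(H) \cong L(G_0)$, then $H$ is second countable, its center $D$ is open and $\cZ(L(H)) = L(D)$.
\end{proposition}

We first collect some facts from the classical theory of groups with small invariant neighborhoods. Denote by $(v_h)_{h \in H}$ the left regular representation of $H$, and by $H\fc$ the normal subgroup of elements whose conjugacy class is relatively compact.

\begin{lemma}\label{lem.SIN}
Let $H$ be a locally compact group such that $L(H)$ has a faithful normal tracial state.
\begin{enuma}
\item The compact conjugation invariant neighborhoods of $e$ form a neighborhood basis. In particular, $H$ is unimodular.
\item The subgroup $H\fc$ is open and amenable.
\item We have $\cZ(L(H)) \subset L(H\fc)$, and the center valued trace satisfies $\ctr(v_h) = 0$ for all $h \notin H\fc$.
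\end{enuma}
\end{lemma}
\begin{proof}
(a) The $2$-norm of the tracial state defines the strong topology on the unitary group. So the closed, conjugation invariant sets $\{h \mid \|v_h - 1\|_2 \leq \varepsilon\}$ form a neighborhood basis of $e$.

(b) Write $N = H\fc$. By (a), $N$ is open and thus closed. So every conjugacy class of the group $N$ is relatively compact in $N$. Locally compact groups with this property are amenable \cite{Lep68}.

(c) Take $z \in \cZ(L(H))$. For a neighborhood $U$ as in (a), with Haar measure $|U|$, put $f_U = |U|^{-2} \, 1_U * 1_U$. Since $z$ commutes with right convolutions, $z f_U = |U|^{-2} (z 1_U) * 1_U$. This is a convolution of two $L^2$-functions and hence belongs to $C_0(H)$. It is conjugation invariant, because $z$ commutes with left and right translations. The compact sets $\{|z f_U| \geq \varepsilon\}$ are thus conjugation invariant, so that $z f_U$ vanishes outside $N$. For every $\xi \in C_c(N)$, we get that $z(f_U * \xi) = (z f_U) * \xi \in L^2(N)$. Letting $U$ shrink to $e$, we find that $z L^2(N) \subset L^2(N)$. By \eqref{eq.support}, $z \in L(N)$.

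Let $E : L(H) \to L(N)$ be the conditional expectation. It commutes with every $\Ad v_h$, because $N$ is normal. So $\ctr \circ E$ is a normal conditional expectation onto $\cZ(L(H))$ that is invariant under all $\Ad v_h$, and therefore tracial. By uniqueness of the center valued trace, $\ctr \circ E = \ctr$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.structure}]
Since $L(H)$ has separable predual, its standard Hilbert space $L^2(H)$ is separable. As $H$ embeds topologically into the unitary group of $L^2(H)$, it is second countable. Lemma \ref{lem.SIN} applies, and we write $N = H\fc$.

We identify $L(H)$ with the direct integral \eqref{eq.integral} of the factors $M_\mu = L_{\mu \circ \Om}(W)$. By \cite[8.3.1 and 18.7.4]{Dix77}, the representation $v$ is a direct integral of continuous unitary representations $v^\mu$ of $H$. Using countable dense subsets of $H$ and of $H \setminus N$, and Lemma \ref{lem.SIN}(c), we find that for a.e.\ $\mu$,
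$$v^\mu(H)'' = M_\mu \quad\text{and}\quad \tau(v^\mu_h) = 0 \;\;\text{for all $h \in H \setminus N$.}$$
Fix such a $\mu$ and put $B = v^\mu(N)''$. We claim that $B = \C 1$.

Since $N$ is amenable, so is $B$. The group $v^\mu(H)$ normalizes $B$. For $n \in N$, the orbit of $v^\mu_n$ is the image of a relatively compact conjugacy class under the $\|\cdot\|_2$-continuous map $v^\mu$. So $v^\mu(H)$ acts compactly on $B$. By \ref{c2}, $B$ is finite dimensional. In particular, $B$ is the linear span of $v^\mu(N)$.

For $k = hN$ in the countable group $H/N$, define $B_k = v^\mu_h B$. We have $B_k B_l \subset B_{kl}$ and $B_k^* = B_{k^{-1}}$, and $\tau$ vanishes on $B_k$ when $k \neq e$. Let $p \in B$ be a minimal projection. For $x,y \in p B_k p$, both $x^* y$ and $x x^*$ belong to $pBp = \C p$. Hence $p B_k p$ is either zero, or spanned by a unitary $y_k$ of $p M_\mu p$. The elements $k$ of the second kind form a subgroup $\Lambda < H/N$. The unitaries $(y_k)_{k \in \Lambda}$ form a projective representation that generates $p M_\mu p$, and $\tau(y_k) = 0$ for $k \neq e$. So $p M_\mu p \cong L_d(\Lambda)$ for some $2$-cocycle $d$. By \ref{c1}, we get that $p = 1$, which proves the claim.

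By the claim, $v_n$ is central for all $n \in N$, so that $N \subset D$. The converse inclusion is obvious. The conclusion now follows from Lemma \ref{lem.SIN}(b) and (c).
\end{proof}

\section{\boldmath An abstract W$^*$-superrigidity theorem}\label{sec.generic}

In this section, we fix the following data.
\begin{itemize}
\item An lcsc abelian group $A$ and a countable subgroup $S < \Aut A$ on which $\md$ is injective.
\item A countable group $\Wtil$ and a surjective homomorphism $\pi : \Wtil \to S$ whose kernel $W$ is icc.
\item An extension $0 \to A \to G \to \Wtil \to e$, in which $\Wtil$ acts on $A$ through $\pi$.
\end{itemize}
We also denote by $\pi$ the resulting homomorphism $G \to S$. Since $A$ is open, $\delta_G(g) = \md(\pi(g))^{-1}$. So $G_0 := \Ker \delta_G$ equals $\Ker \pi$ and is a central extension of $W$ by $A$. Let $\Om \in H^2(W,A)$ be its class, and define
$$\Theta : \Ahat \to H^2(W,\T) : \Theta(\mu) = \mu \circ \Om \quad\text{and}\quad X = \Theta(\Ahat) \; .$$
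By \eqref{eq.equivariance}, we have
\begin{equation}\label{eq.Theta}
\Theta(\mu) \circ \Ad w = \Theta(\mu \circ \pi(w)) \quad\text{for all $\mu \in \Ahat$, $w \in \Wtil$.}
\end{equation}
Conditions \ref{c3} and \ref{c4} ensure that \eqref{eq.Theta} accounts for all isomorphisms between the fibers of \eqref{eq.integral}. Condition \ref{c5} allows us to rebuild $G$ from $\Theta$.

\begin{conds}[start=3]
\item\label{c3} Conjugation identifies $\Wtil$ with a subgroup of index at most $2$ in $\Aut W$.
\item\label{c4} The homomorphism $\Theta$ is injective, and $X \cap (X \circ \theta) = \{1\}$ for all $\theta \in \Aut W \setminus \Wtil$.
\item\label{c5} We have $\Ext^1(W\ab,A) = 0$, and the restriction map $H^2(\Wtil,A) \to H^2(W,A)$ is injective.
\end{conds}

\begin{theorem}\label{thm.generic}
Assume that conditions \ref{c1}--\ref{c5} hold, and let $H$ be any locally compact group.
\begin{enuma}
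\item If $S$ is trivial and $L(G) \cong L(H)$, then $G \cong H$.
\item If $(L(G),\vphi_G) \cong (L(H),\vphi_H)$, then $G \cong H$.
\end{enuma}
\end{theorem}

\begin{proof}
We treat both cases together. Let $\al : L(G) \to L(H)$ be the given isomorphism.

{\bf Step 1~: passage to a central extension.} In case (a), we have $G_0 = G$ and we put $H_0 = H$. In case (b), we put $H_0 = \Ker \delta_H$. Since $\al$ then intertwines the modular groups, Lemma \ref{lem.eigen} applied to $\al^{-1}(v_h)$ shows that $\delta_H(H) \subset \delta_G(G)$. So Lemma \ref{lem.eigen} also applies to $H$. We conclude that $H_0$ is open, that $\delta_H(H) = \delta_G(G)$, and that
\begin{equation}\label{eq.graded}
\al(u_g L(G_0)) = v_h L(H_0) \quad\text{whenever $\delta_G(g) = \delta_H(h)$.}
\end{equation}
In both cases, $\al(L(G_0)) = L(H_0)$. By Proposition \ref{prop.structure}, the group $H_0$ is lcsc, its center $D$ is open and $\al(L(A)) = L(D)$. Put $\Lambda = H_0/D$ and let $\Om' \in H^2(\Lambda,D)$ be the class of $H_0$.

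We now have central decompositions of the form \eqref{eq.integral} for $L(G_0)$ and $L(H_0)$, and both algebras are in standard form. By uniqueness of the central decomposition \cite[Theorem IV.8.23]{Tak79}, there is a nonsingular Borel isomorphism $\Delta$ from a conull Borel set $\cV \subset \Dhat$ onto a conull Borel subset of $\Ahat$ such that $\al(F) = F \circ \Delta$ for all $F \in L^\infty(\Ahat)$, and
$$L_{\Delta(\om) \circ \Om}(W) \cong L_{\om \circ \Om'}(\Lambda) \quad\text{for all $\om \in \cV$.}$$
By \ref{c1}, we may identify $\Lambda = W$. Writing $\Theta'(\om) = \om \circ \Om'$, condition \ref{c1} also gives that
\begin{equation}\label{eq.orbit}
\Theta'(\om) \in \Theta(\Delta(\om)) \circ \Aut W \quad\text{for all $\om \in \cV$.}
\end{equation}
Changing the identification of $\Lambda$ with $W$ replaces $\Om'$ by $\Om' \circ \theta$, for any $\theta \in \Aut W$ that we like, and does not affect \eqref{eq.orbit}.

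{\bf Step 2~: a continuous homomorphism $\kappa : \Dhat \to \Ahat$.} By \ref{c3}, we can write $\Aut W = \Wtil \cup \Wtil \beta$. By \eqref{eq.Theta} and \eqref{eq.orbit}, the subgroups $K_1 = \Theta'^{-1}(X)$ and $K_2 = \Theta'^{-1}(X \circ \beta)$ cover $\cV$. They are Borel, because $X$ is $\sigma$-compact. So each of them is either null or open. If one is null, the other is conull and thus equal to $\Dhat$. If both are open, their union is closed and conull, hence equal to $\Dhat$. Since no group is the union of two proper subgroups, again one of them equals $\Dhat$. Replacing $\Om'$ by $\Om' \circ \beta^{-1}$ if needed, we may assume that $\Theta'(\Dhat) \subset X$.

By \ref{c4}, we can define the homomorphism $\kappa = \Theta^{-1} \circ \Theta'$. It is Borel, because $\Theta$ maps closed sets to $\sigma$-compact sets. So $\kappa$ is continuous. We claim that $\cV$ is the union of the Borel sets
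$$\cV_s = \{\om \in \cV \mid \kappa(\om) = \Delta(\om) \circ s \} \; , \quad s \in S \; .$$
Indeed, given $\om \in \cV$, we have $\Theta(\kappa(\om)) = \Theta(\Delta(\om)) \circ \theta$ for some $\theta \in \Aut W$. If $\theta \in \Wtil$, then $\om \in \cV_{\pi(\theta)}$ by \eqref{eq.Theta}. If $\theta \notin \Wtil$, then $\kappa(\om) = \Delta(\om) = 1$ by \ref{c4}, so that $\om \in \cV_{\id}$.

{\bf Step 3~: exactly one $\cV_s$ is nonnull.} This is clear in case (a). In case (b), the Plancherel weights restrict to Haar integrals on $L(A)$ and $L(D)$. We can thus normalize the Haar measures $|\cdot|$ of $\Ahat$ and $\Dhat$ so that $\Delta$ is measure preserving. Assume that $\cV_s$ and $\cV_t$ are nonnull. By Fubini's theorem, we find $\eta \in \Dhat$ and a Borel set $\cU \subset \cV_s$ with $0 < |\cU| < \infty$ and $\eta \, \cU \subset \cV_t$. Since $\kappa$ is a homomorphism,
$$\md(s) \, |\cU| = |\kappa(\cU)| = |\kappa(\eta) \kappa(\cU)| = |\kappa(\eta \, \cU)| = \md(t) \, |\cU| \; .$$
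Because $\md$ is injective on $S$, we get that $s = t$.

{\bf Step 4~: identification of $H_0$ with $G_0$.} Take $s \in S$ such that $\cV_s$ is conull, and $w \in \Wtil$ with $\pi(w) = s$. After replacing $\Om'$ by $\Om' \circ \Ad w^{-1}$, we have that $\kappa = \Delta$ on a conull set $\cV' \subset \cV$. The range of $\kappa$ is then a conull subgroup, so that $\kappa$ is surjective. If $\kappa(\eta) = 1$, we pick $\om \in \cV' \cap \eta^{-1} \cV'$. Then $\Delta(\eta\om) = \Delta(\om)$, whence $\eta = 1$. By the open mapping theorem, $\kappa$ is an isomorphism of lcsc groups.

We use the dual of $\kappa$ to identify $D = A$. Then $\al(u_a) = v_a$ for all $a \in A$, and $\mu \circ \Om' = \mu \circ \Om$ in $H^2(W,\T)$ for all $\mu \in \Ahat$. By \ref{c5} and \eqref{eq.uct}, we get that $\Om' = \Om$ in $H^2(W,A)$. So $H_0 \cong G_0$. When $S$ is trivial, this ends the proof of both (a) and (b).

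{\bf Step 5~: identification of $H$ with $G$.} We are in case (b), and $S$ is nontrivial. In particular, $A \neq 0$ and $X \neq \{1\}$. Since $\delta_H(H) = \delta_G(G)$, there is a unique surjective homomorphism $\pi' : H \to S$ with $\delta_H(h) = \md(\pi'(h))^{-1}$. Its kernel is $H_0$.

Fix $h \in H$, put $s = \pi'(h)$ and choose $g \in G$ with $\pi(g) = s$. By \eqref{eq.graded}, we have $v_h = \al(u_g y)$ for a unitary $y \in L(G_0)$. Since $y$ commutes with $L(A)$, we get for all $a \in A$ that
$$v_h v_a v_h^* = \al(u_g u_a u_g^*) = v_{s(a)} \; , \quad\text{so that}\quad h a h^{-1} = s(a) \; .$$
Let $\theta_h \in \Aut W$ be the automorphism induced by $\Ad h$ on $H_0/A = W$. By \eqref{eq.equivariance}, we have $\Theta(\mu) \circ \theta_h = \Theta(\mu \circ s)$ for all $\mu \in \Ahat$. So $X \circ \theta_h = X$, and \ref{c4} implies that $\theta_h \in \Wtil$. Comparing with \eqref{eq.Theta} and using that $\Theta$ is injective, we find that $\pi(\theta_h) = s$.

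The homomorphism $H/A \to \Wtil : hA \mapsto \theta_h$ is thus the identity on $W$ and induces an isomorphism $H/H_0 \to S$. So it is bijective. This exhibits $H$ as an extension of $\Wtil$ by the open subgroup $A$, for the action given by $\pi$. The class of this extension restricts to $\Om$ on $W$. By \ref{c5}, the extensions $H$ and $G$ are equivalent.
\end{proof}

\section{\boldmath Groups in class $\cC$ with prescribed outer automorphisms}\label{sec.groups}

Every countable group is known to be an outer automorphism group, and in \cite{BW05} this is achieved with a normal subgroup of a small cancellation group. We need a version of this in which the group lies in class $\cC$ and its homology is under control.

\begin{proposition}\label{prop.Gamma}
Let $S$ be a countable group. There exist nonamenable subgroups $\Gamma \lhd \Gamtil$ of a torsion free hyperbolic group such that $\Gamtil/\Gamma = S$ and the following holds.
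\begin{enuma}
\item Conjugation defines an isomorphism $\Gamtil \to \Aut \Gamma$.
\item There is a perfect normal subgroup $K \lhd \Gamtil$, contained in $\Gamma$, such that $\Gamtil/K$ is free.
\item The $\Z[S]$-module $H_2(\Gamma)$ surjects onto a free $\Z[S]$-module of infinite rank.
\end{enuma}
\end{proposition}

We start by constructing the ambient hyperbolic group, which does not depend on $S$. By \cite[Sections 2 and 4]{DHL15}, there is a hyperbolic knot in an integral homology $3$-sphere whose complement has trivial isometry group, and all but finitely many Dehn fillings of this complement are hyperbolic with trivial isometry group. Let $P$ be the fundamental group of the $1/n$-surgery, for a large $n$. Then $P$ is perfect, torsion free and hyperbolic. By Mostow rigidity, $\Out P$ is trivial. We have $H_3(P) = \Z$, while every infinite index subgroup of $P$ has vanishing $H_3$, being the fundamental group of a noncompact aspherical $3$-manifold.

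A nonelementary torsion free hyperbolic group contains malnormal quasiconvex free subgroups of any finite rank (see \cite[Theorem C]{Kap99} and \cite[Theorem 6.14]{DGO17}). We choose such a subgroup of $P$ of rank $12$ and write it as $U_1 * V_1 * U_2 * V_2 * U_3 * V_3$, with all factors of rank $2$. Fix isomorphisms $\phi_i : U_i \to V_i$ and define
$$\Pi = \langle P , t_1,t_2,t_3 \mid t_i u t_i^{-1} = \phi_i(u) \;\;\text{for $u \in U_i$, $i = 1,2,3$} \rangle \; .$$
Let $T$ be the vertex set of the Bass--Serre tree, and $\cE$ its set of positively oriented edges. The stabilizer $P_x$ of $x \in T$ is a conjugate of $P$, and edge stabilizers are free of rank $2$. The six subgroups $U_i,V_i$ form a malnormal family in $P$. So a nontrivial element of $\Pi$ fixes at most one edge. The fundamental group of a finite acylindrical graph of hyperbolic groups with quasiconvex edge groups is hyperbolic (\cite{BF92}, see \cite[Theorem 1.2]{Kap01}). Therefore, $\Pi$ is a torsion free hyperbolic group. In particular, nonamenable subgroups of $\Pi$ have trivial centralizer.

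We will use twice the long exact homology sequence associated with
\begin{equation}\label{eq.tree}
0 \to \Z[\cE] \to \Z[T] \to \Z \to 0 \; .
\end{equation}

\begin{lemma}\label{lem.vertex}
Every subgroup $P' < \Pi$ that is isomorphic to $P$ fixes a unique vertex.
\end{lemma}
\begin{proof}
The edge stabilizers in $P'$ are free, so that $H_2(P',\Z[\cE]) = 0$ by Shapiro's lemma. Hence $H_3(P',\Z[T])$ surjects onto $H_3(P') = \Z$. So there is a vertex $x$ with $H_3(P' \cap P_x) \neq 0$, which forces $P' \cap P_x$ to have finite index in $P'$. Having a finite orbit, $P'$ fixes a vertex. It fixes no edge, because it is not free.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.Gamma}]
Let $(s_n)_{n \in \Z}$ list all elements of $S$, possibly with repetitions. The free group $\F_3 = \langle t_1,t_2,t_3 \rangle$ acts transitively on $Y = S \times \Z$ as follows: $t_1(s,n) = (s,n+1)$ and $t_2(s,n) = (s s_n,n)$, while $t_3$ exchanges $(s,0)$ and $(s,1)$ for all $s$ and fixes the other points. A permutation commuting with this action preserves $\{y \mid t_1 y = t_3 y\} = S \times \{0\}$. Since it commutes with $t_1$, it is of the form $(s,n) \mapsto (f(s),n)$. Since it commutes with $t_2$, the map $f$ is a left translation. So the automorphism group of the $\F_3$-set $Y$ is $S$.

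Let $R < \F_3$ be the stabilizer of $(e,0)$ and let $\Rtil$ be the normalizer of $R$. By the above, $\Rtil$ is the setwise stabilizer of $S \times \{0\}$. So $\Rtil/R \cong S$, and $\Rtil$ has infinite index in $\F_3$. Let $\Pi \to \F_3$ be the quotient map killing $P$, and let $K < \Gamma < \Gamtil$ be the preimages of $\{e\} < R < \Rtil$. Then $\Gamtil$ is the normalizer of $\Gamma$ in $\Pi$. The group $K$ is generated by the perfect groups $P_x$, $x \in T$, so that (b) holds.

(a) Injectivity holds because $\Gamma$ is nonamenable. Take $\theta \in \Aut \Gamma$ and $x \in T$. By Lemma \ref{lem.vertex}, we have $\theta(P_x) \subset P_y$ for some $y$. The group $\theta^{-1}(P_y)$ contains $P_x$ and fixes a vertex, which must be $x$. So $\theta(P_x) = P_y$. Since $\Pi$ is transitive on $T$ and $\Out P$ is trivial, we can choose $g \in \Pi$ such that $\theta' = (\Ad g) \circ \theta : \Gamma \to \Pi$ is the identity on one vertex stabilizer.

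Assume that $\theta'$ is the identity on $P_x$, and let $y$ be adjacent to $x$. The edge group $U = P_x \cap P_y$ fixes no vertices other than $x$ and $y$. Now $\theta'(P_y)$ is a vertex stabilizer that contains $U$ and differs from $\theta'(P_x) = P_x$. So $\theta'(P_y) = P_y$. The restriction of $\theta'$ to $P_y$ is thus inner, given by an element that centralizes the nonamenable group $U$. So $\theta'$ is the identity on $P_y$. By induction, $\theta'$ is the identity on $K$. For every $k \in \Gamma$, the element $k^{-1}\theta'(k)$ then centralizes $K$ and is therefore trivial. So $\theta = \Ad g^{-1}$, and $g \in \Gamtil$.

(c) Viewing \eqref{eq.tree} as a sequence of $\Gamtil$-modules, we get the exact sequence of $\Z[S]$-modules
$$H_2(\Gamma) \to H_1(\Gamma,\Z[\cE]) \to H_1(\Gamma,\Z[T]) \; .$$
All vertex and edge stabilizers of $\Pi$ lie in $\Gamma$. By Shapiro's lemma, the last term is a direct sum of copies of $H_1(P) = 0$, and the middle term is a direct sum of copies of $H_1(\F_2) = \Z^2$, indexed by $\Gamma \backslash \cE$. This index set consists of three copies of $R \backslash \F_3$. So $S = \Rtil/R$ permutes the summands freely, with infinitely many orbits. The middle term is thus a free $\Z[S]$-module of infinite rank.
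\end{proof}

\section{\boldmath A concrete W$^*$-superrigidity theorem}\label{sec.concrete}

\begin{theorem}\label{thm.concrete}
Let $A$ be an lcsc abelian group with $2A = A$, and let $S < \Aut A$ be a countable subgroup on which $\md$ is injective. Assume that $S$ is trivial, or that $s - \id$ is a bijection of $A$ for some $s \in S$.

There exists an lcsc group $G$ with open normal subgroups $A < G_0 < G$ such that $A$ is the center of $G_0$, the group $G_0/A$ is nonamenable and icc, the conjugation action on $A$ identifies $G/G_0$ with $S$, and the following holds.
\begin{enuma}
\item If $S$ is trivial, then $G$ is W$^*$-superrigid.
\item Every locally compact group $H$ with $(L(H),\vphi_H) \cong (L(G),\vphi_G)$ is isomorphic to $G$.
\end{enuma}
\end{theorem}

Fix $A$ and $S$ as in the theorem, and take $\Gamma \lhd \Gamtil$ from Proposition \ref{prop.Gamma}. Let $\Sigma$ be the additive group of the group ring $(\Z/2\Z)[\Gamma]$, with basis $([k])_{k \in \Gamma}$. The group $L = \{(g,h) \in \Gamtil \times \Gamtil \mid g h^{-1} \in \Gamma\}$ acts on $\Sigma$ by $(g,h) \cdot [k] = [gkh^{-1}]$. We define
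$$\Wtil = \Sigma \rtimes L \quad\text{and}\quad W = \Sigma \rtimes (\Gamma \times \Gamma) \; .$$
Then $\Wtil/W = S$, and $W$ is the left-right wreath product of a group in class $\cC$. The next three lemmas take care of conditions \ref{c2}, \ref{c3} and \ref{c5}. The first one adapts a comultiplication argument from \cite[Section 4]{DV24b}.

\begin{lemma}\label{lem.c2}
The group $W$ satisfies condition \ref{c2}.
\end{lemma}
\begin{proof}
Put $Q = L_c(W)$. Let $B \subset Q$ be amenable, and let $\cG$ be a group of normalizing unitaries that acts compactly on $B$ and generates $Q$. Consider the trace preserving embedding $\psi : Q \to Q \ovt L(W)$ given by $\psi(u^c_g) = u^c_g \ot u_g$.

Let $W_i$ be the subgroups in Theorem \ref{thm.DV}(b). The basic construction for $Q \ovt L(W_i) \subset Q \ovt L(W)$ contains $1 \ot \ell^\infty(W/W_i)$, on which $\Ad \psi(u^c_g)$ acts by translation. If $q$ is a nonzero projection in the relative commutant of $\psi(Q)$ and $\Phi$ is a $\psi(Q)q$-central state on the corresponding corner of the basic construction, then $f \mapsto \Phi(q(1 \ot f)q)$ is a $W$-invariant mean on $W/W_i$. No such mean exists. So $\psi(Q)$ is strongly nonamenable relative to every $Q \ovt L(W_i)$, and Theorem \ref{thm.DV}(b) gives that $\psi(B) \prec Q \ot 1$.

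For $b \in Q$ and $g,h \in W$, we have
$$\|E_{Q \ot 1}((1 \ot u_g) \psi(b) (1 \ot u_h))\|_2 = |\tau(b \, (u^c_{g^{-1}h^{-1}})^*)| \; .$$
Since $\psi(B) \prec Q \ot 1$, no sequence of unitaries in $B$ can thus tend to $0$ weakly. So $B$ has a minimal projection $p$. The supremum of all minimal projections of $B$ with trace $\tau(p)$ commutes with $\cG$. As $Q$ is a factor, this supremum equals $1$. So $B$ is atomic and all its minimal projections have the same trace, which means that $B$ is finite dimensional.
\end{proof}

Define the flip $\beta \in \Aut W$ by $\beta([k]) = [k^{-1}]$ and $\beta(g,h) = (h,g)$. The same formulas define an automorphism of $\Wtil$ of order $2$. The automorphisms of left-right wreath products are described in \cite[Proposition 6.10]{DV24a}. In our torsion free setting, there is a short direct argument.

\begin{lemma}\label{lem.c3}
Conjugation embeds $\Wtil$ into $\Aut W$, and $\Aut W = \Wtil \cup \Wtil \beta$.
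\end{lemma}
\begin{proof}
An element of $\Wtil$ that centralizes $W$ has trivial image in $L$, by Proposition \ref{prop.Gamma}(a). It is thus a $(\Gamma \times \Gamma)$-invariant element of $\Sigma$, and therefore trivial.

Take $\theta \in \Aut W$. Since $\Sigma$ is the set of torsion elements of $W$, we have $\theta(\Sigma) = \Sigma$, and $\theta$ induces an automorphism $\bar\theta$ of $\Gamma \times \Gamma$. The stabilizer in $\Gamma \times \Gamma$ of a point of $\Gamma$ is nonamenable, while the stabilizer of two distinct points $k,l$ is isomorphic to the cyclic group $C_\Gamma(lk^{-1})$. So the elements $[k]$ are the only nonzero elements of $\Sigma$ with a nonamenable stabilizer. After composing with an inner automorphism, we may thus assume that $\theta([e]) = [e]$. Then $\bar\theta$ preserves the diagonal subgroup.

The set of elements of $\Gamma \times \Gamma$ with a nonamenable centralizer is $(\Gamma \times e) \cup (e \times \Gamma)$. So $\bar\theta$ preserves or exchanges the two factors. Composing with $\beta$ if needed, we get that $\bar\theta = \theta_0 \times \theta_0$ for some $\theta_0 \in \Aut \Gamma$. By Proposition \ref{prop.Gamma}(a), after composing with $\Ad(g,g)$ for some $g \in \Gamtil$, we have $\bar\theta = \id$ and still $\theta([e]) = [e]$. Then $\theta$ is the identity on $\Sigma$, and $\theta(\gamma) = \xi(\gamma) \gamma$ for a $1$-cocycle $\xi : \Gamma \times \Gamma \to \Sigma$. It remains to prove that $\xi$ is a coboundary.

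Since $(g,e)$ and $(e,h)$ commute, we have in the group ring that
\begin{equation}\label{eq.commute}
\xi(g,e) \, (1 - [h^{-1}]) = (1 - [g]) \, \xi(e,h) \quad\text{for all $g,h \in \Gamma$.}
\end{equation}
Fix $h \neq e$. By \eqref{eq.commute}, the image of $\xi(e,h)$ in $(\Z/2\Z)[\Gamma/\langle h \rangle]$ is $\Gamma$-invariant. As $\Gamma/\langle h\rangle$ is infinite, this image is zero. So $\xi(e,h) = b(1 - [h^{-1}])$ for some $b \in \Sigma$. Right multiplication by $1 - [h^{-1}]$ is injective, because $h$ has infinite order. Hence $\xi(g,e) = (1-[g]) b$ for all $g$. Subtracting the coboundary of $b$, we may assume that $\xi$ vanishes on $\Gamma \times e$. By \eqref{eq.commute}, every $\xi(e,k)$ is then left $\Gamma$-invariant and thus zero.
\end{proof}

\begin{lemma}\label{lem.c5}
We have $\Ext^1(W\ab,A) = 0$, and restriction defines an isomorphism
$$H^2(\Wtil,A) \to H^2(W,A)^S = \Hom_{\Z[S]}(H_2(W),A) \; .$$
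\end{lemma}
\begin{proof}
With $K$ as in Proposition \ref{prop.Gamma}(b), consider the free groups $R = \Gamma/K$ and $\Rtil = \Gamtil/K$. Since $K$ is perfect, $\Gamma\ab = R\ab$ is free abelian. As an $S$-module, $W\ab = \Z/2\Z \oplus R\ab \oplus R\ab$. So $\Ext^1(W\ab,A) = A/2A = 0$, and \eqref{eq.uct} gives the stated description of $H^2(W,A)^S$. If $S$ is trivial, there is nothing more to prove.

Otherwise, take $s \in S$ such that $s - \id$ is bijective on $A$, and thus also on $A_2 = \{a \in A \mid 2a = 0\}$. The group $S$ is abelian, because $\md$ is injective. So the module automorphism $s$ induces the identity on $H^p(S,A)$ and $H^p(S,A_2)$. The map induced by $s - \id$ is then both zero and bijective, so that these groups vanish for all $p$.

The Hochschild--Serre spectral sequence of $R \lhd \Rtil$ with coefficients in $A$ is concentrated in the rows $q = 0,1$, because $R$ is free. We just saw that the row $q=0$ vanishes. So $H^p(S,\Hom(R,A)) \cong H^{p+1}(\Rtil,A)$, which is zero for $p \geq 1$ because $\Rtil$ is free. Since $H^1(W,A) = A_2 \oplus \Hom(R,A)^2$, we have shown that $H^p(S,H^q(W,A)) = 0$ for all $p \geq 1$ and $q \in \{0,1\}$. The lemma now follows from the Hochschild--Serre spectral sequence of $W \lhd \Wtil$.
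\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.concrete}]
Since $A$ is separable, Proposition \ref{prop.Gamma}(c) provides an $S$-equivariant homomorphism $f : H_2(\Gamma) \to A$ with dense range. The projection $\rho : W \to \Gamma$ onto the first copy of $\Gamma$ extends to a homomorphism $\Wtil \to \Gamtil$, so that $f \circ \rho_* : H_2(W) \to A$ is $S$-equivariant. Let $0 \to A \to G \to \Wtil \to e$ be the extension that corresponds to $f \circ \rho_*$ under Lemma \ref{lem.c5}. We are in the setting of Section \ref{sec.generic}.

Condition \ref{c1} holds by Theorem \ref{thm.DV}(a). Conditions \ref{c2}, \ref{c3} and \ref{c5} hold by Lemmas \ref{lem.c2}, \ref{lem.c3} and \ref{lem.c5}. For $\mu \in \Ahat$, the restriction of $\Theta(\mu)$ to $\Gamma \times e$ is the character $\mu \circ f$ of $H_2(\Gamma)$. Since $f$ has dense range, this restriction is nontrivial whenever $\mu \neq 1$. In particular, $\Theta$ is injective. On the other hand, the restriction of $\Theta(\mu)$ to $e \times \Gamma$ is always trivial. For $\theta \in \Wtil \beta$, the group $X \circ \theta = X \circ \beta$ thus consists of classes that are trivial on $\Gamma \times e$. So $X \cap (X \circ \theta) = \{1\}$, and \ref{c4} holds. Theorem \ref{thm.generic} now gives (a) and (b).
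\end{proof}

The assumption $2A = A$ comes from the base group $\Z/2\Z$. Already for countable $A$, it is necessary for the W$^*$-superrigidity of a central extension of $W$ by $A$, see \cite[Proposition 9.2]{DV24b}.

\section{\boldmath Lack of W$^*$-superrigidity}\label{sec.lack}

The following observation explains why $L(G)$ has a center in Theorem \ref{thm.A} and why the weight appears in Theorem \ref{thm.B}.

\begin{proposition}\label{prop.no-go}
Let $G$ be a locally compact group. If $L(G)$ is properly infinite, then $G$ is not W$^*$-superrigid. This is the case whenever $G$ is nondiscrete and $L(G)$ is a factor.
\end{proposition}
\begin{proof}
Let $J = \R \rtimes \R^*$ be the full $ax+b$ group. As is well known, $L(J) \cong L^\infty(\R^*) \rtimes \R^* \cong B(L^2(\R^*))$. If $L(G)$ is properly infinite, we get that $L(G \times J) \cong L(G) \ovt B(L^2(\R^*)) \cong L(G)$.

The identity component $G^\circ$ has a compact normal subgroup whose quotient is a Lie group \cite[Section 4.6]{MZ55}. Let $d(G)$ be the minimal dimension of such a quotient. Since $J^\circ$ has no nontrivial compact subgroups, every compact subgroup of $G^\circ \times J^\circ$ lies in $G^\circ$. So $d(G \times J) = d(G) + 2$, and $G \times J \not\cong G$.

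Finally, assume that $L(G)$ is a finite factor. By Lemma \ref{lem.SIN}(a), $G$ is unimodular and has a compact conjugation invariant neighborhood $U$ of $e$. Convolution by $1_U$ is a nonzero central element of $L(G)$, and thus a nonzero scalar. Since $\|1_U * \xi\|_\infty \leq \|1_U\|_2 \|\xi\|_2$, there is a constant $C$ with $\|\xi\|_\infty \leq C \|\xi\|_2$ for all $\xi \in L^2(G)$. So the measures of nonempty open sets are bounded away from $0$, and $G$ is discrete.
\end{proof}

\section{Proof of Theorems \ref{thm.A} and \ref{thm.B}}\label{sec.main}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Apply Theorem \ref{thm.concrete}(a) with $S = \{\id\}$.
\end{proof}

For Theorem \ref{thm.B}, it remains to choose $A$ and $S$ so that $L(G)$ is a factor of the required type. Recall from \cite[Chapter XII]{Tak03} that the flow of weights of a von Neumann algebra $M$ is the dual action of $\R_+^*$ on the center of the core $M \rtimes_\sigma \R$. It is ergodic iff $M$ is a factor, and it then determines whether $M$ is semifinite or of type III$_\lambda$.

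\begin{lemma}\label{lem.flow}
Let $G$ be given by Theorem \ref{thm.concrete}. Let $S$ act on $\Ahat \times \R_+^*$ by $s \cdot (\mu,y) = (\mu \circ s , \md(s) y)$. The flow of weights of $L(G)$ is the action of $\R_+^*$ on $L^\infty(\Ahat \times \R_+^*)^S$ given by scaling the variable $y$.
\end{lemma}
\begin{proof}
The core $\Mtil$ is generated by $L(G)$ and a one-parameter group $(h^{it})_{t \in \R}$ that implements $\sigma_t$. The expectation onto $L(G_0)$ extends to a faithful normal conditional expectation $\Etil$ of $\Mtil$ onto $\Mtil_0 = L(G_0) \ovt L^\infty(\R_+^*)$, where $h$ corresponds to the coordinate function $y$. If $x \in \Mtil$ is central, then
$$\Etil(u_g^* x) = h^{it} \Etil(u_g^* x) h^{-it} = \delta_G(g)^{-it} \, \Etil(u_g^* x) \quad\text{for all $t \in \R$.}$$
So $\Etil(u_g^* x) = 0$ for all $g \notin G_0$. As in \eqref{eq.support}, it follows that $x \in \Mtil_0$. Therefore, $\cZ(\Mtil)$ consists of the elements of $\cZ(\Mtil_0) = L^\infty(\Ahat \times \R_+^*)$ that commute with all $u_g$. With $s = \pi(g)$, we have $u_g u_a u_g^* = u_{s(a)}$ and $u_g h u_g^* = \md(s) h$. This is the action in the statement. The dual action fixes $L(G)$ and rescales $h$.
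\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
In each case below, $A$ is a self-dual locally compact $\Q$-algebra and $S$ is a group of units acting by multiplication. So $2A = A$, and we identify $\Ahat = A$ in such a way that $\mu \circ s = s\mu$. We let $G$ be given by Theorem \ref{thm.concrete}. Statement (b) is then Theorem \ref{thm.concrete}(b), the converse implication being obvious. Since $W$ is nonamenable, all fibers in \eqref{eq.integral} are nonamenable. As $L(G_0) \subset L(G)$ is the range of a conditional expectation, $L(G)$ is nonamenable.

{\bf Type II$_\infty$.} Take $A = \R$, and let $S < \R^*$ be generated by $-2$ and $3$. Then $\md(s) = |s|$ is injective on $S$, and $3-1$ is invertible. Since $S$ is dense in $\R^*$, the $S$-invariant functions of $(\mu,y)$ are the functions of $y/|\mu|$. By Lemma \ref{lem.flow}, the flow of weights is the translation action of $\R_+^*$ on itself. So $L(G)$ is a semifinite factor. It is infinite by Proposition \ref{prop.no-go} and, being nonamenable, it is not of type I.

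{\bf Type III.} Let $\Af$ be the ring of finite adeles. Multiplication by $q \in \Q_+^*$ has module $q^{-1}$ on $\Af$. We use that the diagonal multiplication action of $\Q_+^*$ on $\Af \times \R_+^*$ is ergodic for the Haar measure class. This is the fact that the Bost--Connes factor at inverse temperature $1$ has type III$_1$, see \cite[Theorem 5]{BC95} and \cite{Nes02}.

Fix $k \geq 0$ and rationally independent real numbers $a_1,\ldots,a_k$. Define
$$\chi : \R_+^* \to \T^k : \chi(t) = (t^{i a_1},\ldots,t^{i a_k}) \quad\text{and}\quad \nu : (\C^*)^k \to \R_+^* : \nu(z) = |z_1 \cdots z_k|^2 \; .$$
Choose real numbers $b_1,b_1',\ldots,b_k,b_k'$ that, together with the logarithms of the primes, are rationally independent. Then $S_0 = \prod_{j=1}^k \exp(\Z b_j + \Z b_j')$ is a dense subgroup of $(\R_+^*)^k$, and $\nu(r) \notin \Q$ for all $r \in S_0 \setminus \{1\}$. Put
$$A = \C^k \times \Af \quad\text{and}\quad S = \{ (r \chi(q), q) \mid r \in S_0 , \; q \in \Q_+^* \} \; .$$
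The module of $(r\chi(q),q)$ is $\nu(r) q^{-1}$, so that $\md$ is injective on $S$. If no coordinate of $r$ equals $1$, then $(r\chi(2),2) - 1$ is a unit of $A$. So Theorem \ref{thm.concrete} applies.

On the conull set of points $(z,x,y) \in (\C^*)^k \times \Af \times \R_+^*$, we use the coordinates
$$|z| = (|z_1|,\ldots,|z_k|) \; , \qquad x \; , \qquad y' = \nu(z)/y \; , \qquad z' = \chi(y')^{-1} \, z/|z| \in \T^k \; .$$
This change of variables preserves the product measure class. In the new coordinates, $(r\chi(q),q)$ acts by
$$(|z|,x,y',z') \mapsto (r|z|,qx,qy',z') \; .$$
Since $S_0$ is ergodic on $(\R_+^*)^k$ and $\Q_+^*$ is ergodic on $\Af \times \R_+^*$, the $S$-invariant functions are exactly the functions of $z'$. Multiplying $y$ by $t$ multiplies $z'$ by $\chi(t)$. By Lemma \ref{lem.flow}, the flow of weights of $L(G)$ is the translation flow on $\T^k$ given by $\chi$. As $\chi$ has dense range, this flow is ergodic and $L(G)$ is a factor.

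For $k = 0$, the flow is trivial. So $L(G)$ is of type III$_1$, and $G$ is totally disconnected because it contains $\Af$ as an open subgroup. For $k = 1$ and $a_1 = 2\pi/\log \lambda$ with $0 < \lambda < 1$, the flow is transitive with kernel $\lambda^\Z$, so that $L(G)$ is of type III$_\lambda$. For $k = 2$, the flow is properly ergodic, so that $L(G)$ is of type III$_0$.
\end{proof}

\end{document}
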